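\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{observation}[thm]{Observation}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rad}{\mathrm{rad}}

\title{Four-Player XOR Games Have No XOR Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An XOR lemma says that the parity of the answers to many independent instances of a hard problem is much harder to guess than a single answer. Two-player XOR games satisfy such a lemma once their bias is below an absolute constant. We show that no such constant exists for four or more players. For every $\epsilon>0$ there is a four-player XOR game of positive bias at most $\epsilon$, for which the XOR of any number of copies has \emph{exactly the same} bias as one copy.

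Entangled players win these games with certainty. The games therefore also answer a question of Bri\"et and Vidick, studied by Bannink, Bri\"et, Buhrman, Labib and Lee [STACS'19]: with a fixed number of players, the entangled bias can equal $1$ while the classical bias tends to $0$. By a theorem of Bene Watts and Helton [CMP'23], this cannot happen with fewer than four players.

The bias of our games is polynomially small in the number of questions. The questions form a subgroup of a product of four Heisenberg-type groups, built from an alternating form over a finite quotient of $\Z[T]$. Using the polynomial Freiman--Ruzsa theorem, we show that a good classical strategy splits this form on a large submodule. We then construct a form that splits on no large submodule.
\end{abstract}

\section{Introduction}

\emph{XOR games} are a basic model of computation by parties that cannot communicate. They appear in communication complexity through the discrepancy method, and in quantum information through Bell inequalities.

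A $k$-player XOR game $\G$ consists of a distribution on a product $X_1\times\dots\times X_k$ of finite sets, and a function $\chi$ from its support to $\{\pm1\}$. A tuple $x$ is drawn, player $v$ receives the \emph{question} $x_v$ and answers with a sign, and the players win if the product of their answers is $\chi(x)$. The (classical) \emph{bias} of the game is
\[
\bias(\G)=\max_{f_v:X_v\to\{\pm1\}}\ \E_x\ \chi(x)\prod_{v=1}^k f_v(x_v).
\]
The \emph{$m$-fold XOR} of $\G$, denoted $\G^{\oplus m}$, draws $m$ independent tuples $x^1,\dots,x^m$. Player $v$ receives $(x^1_v,\dots,x^m_v)$ and still answers with one sign, and the target is $\chi(x^1)\cdots\chi(x^m)$.

\emph{Entangled} players share a unit vector $\Psi$ in a tensor product of $k$ finite-dimensional Hilbert spaces. Player $v$ answers by measuring a self-adjoint unitary $O_v(x_v)$ on the $v$-th factor. The \emph{entangled bias} $\bias^*(\G)$ is the supremum of $\E_x\chi(x)\langle (O_1(x_1)\otimes\dots\otimes O_k(x_k))\Psi,\Psi\rangle$. A strategy that attains the value $1$ is \emph{perfect}.

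\subsection{Previous results on XOR games}

For two players, the decay of the bias under XOR is well understood. Tsirelson \cite{Tsirelson} showed that $\bias^*(\G)\le K_G\,\bias(\G)$, where $K_G$ is Grothendieck's constant. Cleve, Slofstra, Unger and Upadhyay \cite{CSUU} showed that the entangled bias is multiplicative. Together these give the following; see \cite{Shaltiel,LSS} for the corresponding results on discrepancy.

\begin{thm}[Two-player XOR lemma \cite{Tsirelson,CSUU}]
Every two-player XOR game satisfies $\bias(\G^{\oplus m})\le (K_G\,\bias(\G))^m$.
\end{thm}

For more players, positive results need assumptions on the distribution. Viola and Wigderson \cite{VW} proved an XOR lemma for the number-on-the-forehead model with independent inputs. For ordinary parallel repetition, in which every copy must be won, Bhangale, Braverman, Khot, Liu and Minzer \cite{BBKLM} obtained exponential decay for a large class of three-player XOR games. Minzer \cite{Minzer} surveys the theory of correlations in product spaces that underlies their work.

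Some hypothesis on the bias is needed. Mermin's three-player game \cite{Mermin} has bias $1/2$, and the bias of its $m$-fold XOR stays bounded away from zero; see Bri\"et, Buhrman, Lee and Vidick \cite{BBLV}. The reason is that the game can be won perfectly if the answers may be complex numbers of modulus one. Taking real and imaginary parts shows that every $k$-player game with this property has bias at least $2^{-k}$. Such examples thus leave room for the following weak form of an XOR lemma.

\begin{question}[Weak multiplayer XOR lemma]\label{q:xor}
Is there, for every $k$, a constant $\epsilon_k>0$ such that every $k$-player XOR game with $\bias(\G)\le\epsilon_k$ satisfies $\bias(\G^{\oplus m})\to0$ as $m\to\infty$?
\end{question}

Tsirelson's inequality does not extend to three players. P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva and Junge \cite{PWPVJ} proved that the ratio $\bias^*/\bias$ is unbounded for three-player games, and Bri\"et and Vidick \cite{BV} obtained nearly optimal ratios. These constructions do not give perfect strategies. The next question goes back to \cite{BV}, and is the subject of the work of Bannink, Bri\"et, Buhrman, Labib and Lee \cite{BBBLL}.

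\begin{question}[Unbounded advantage for perfect strategies \cite{BV,BBBLL}]\label{q:bell}
Is there, for some fixed $k$, a family of $k$-player XOR games with entangled bias $1$ whose classical bias tends to $0$?
\end{question}

Several classes of games have been ruled out. The ratio $\bias^*/\bias$ is bounded in terms of $k$ when the players share a GHZ state \cite{PWPVJ,BBLV}. Free games and line games are excluded in \cite{BBBLL}, the latter by means of Gowers norms. Bene Watts, Harrow, Kanwar and Natarajan \cite{WHKN} gave an algebraic criterion for perfect strategies. Bene Watts and Helton \cite{WH} then showed that for three players, a GHZ state suffices whenever the entangled bias is $1$. This has the following consequence.

\begin{thm}[Perfect three-player games \cite{WH}]\label{thm:three}
There is a constant $c_0>0$ such that every XOR game with at most three players and entangled bias $1$ has classical bias at least $c_0$.
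\end{thm}

\subsection{Our contributions}

We answer Question \ref{q:xor} in the negative. In our examples, taking the XOR has no effect on the bias at all.

\begin{thm}[No XOR lemma for four players]\label{thm:xor}
For every $k\ge4$ and $\epsilon>0$ there is a $k$-player XOR game $\G$ with $0<\bias(\G)\le\epsilon$, such that $\bias(\G^{\oplus m})=\bias(\G)$ for all $m\ge1$.
\end{thm}

The games have the following form. Let $G_1,\dots,G_k$ be finite groups, let $H$ be a subgroup of $G_1\times\dots\times G_k$, and let $\chi:H\to\{\pm1\}$ be a homomorphism. The \emph{group game} $(H,\chi)$ draws its tuple of questions uniformly from $H$ and has target $\chi$. It is easy to see that XOR does not change the bias of a group game. The difficulty is to make that bias small, which is our main technical result.

\begin{thm}[Group games of small bias]\label{thm:main}
There is a constant $c>0$ such that for every $n\ge20$ there is a four-player group game $\G_n$ with $|G_v|\le 2^{30n+6}$ for all $v$, and $\bias(\G_n)\le 2^{6-cn}$.
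\end{thm}

Every group game has bias at least $1/|H|$, so the bound is optimal up to the value of $c$. Every group game also has a perfect entangled strategy. Combined with Theorem \ref{thm:three}, this decides Question \ref{q:bell} for each number of players.

\begin{corollary}[The threshold is four players]\label{cor:bell}
There are $k$-player XOR games with a perfect entangled strategy and arbitrarily small classical bias if and only if $k\ge4$.
\end{corollary}

Both conclusions carry over to communication complexity. We use the number-in-hand model, in which the players write on a shared blackboard whose contents determine the output.

\begin{corollary}[Communication complexity]\label{cor:cc}
There is a four-party Boolean promise problem with $O(n)$-bit inputs and bounded-error public-coin communication complexity $\Theta(n)$, such that the XOR of any number of instances has the same complexity as one instance. Entangled players solve the problem without error by writing one bit each.
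\end{corollary}

As far as we know, neither question had been answered for any $k\ge4$.

\subsection{Discussion and open questions}

\subsubsection*{Characterizing the games whose bias decays}
Mermin's game and our games all have perfect entangled strategies. It is natural to ask whether, for any number of players, $\bias(\G^{\oplus m})\to0$ holds exactly when $\bias^*(\G)<1$. We do not prove either implication. We also do not address Question \ref{q:xor} for three players, beyond the fact that Theorem \ref{thm:three} excludes group games as counterexamples.

\subsubsection*{Explicit games and better exponents}
One ingredient of $\G_n$ is chosen at random, namely five alternating matrices over $\F_4$. Explicit matrices satisfying Lemma \ref{lem:matrices} would give explicit games. The constant $c$ inherits the losses in the Freiman--Ruzsa theorem for groups of exponent $32$, and we have not tried to optimize it.

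\subsubsection*{Nearly perfect strategies for three players}
Theorem \ref{thm:three} concerns entangled bias exactly $1$. Our method does not decide whether three-player games can have entangled bias bounded below and classical bias tending to $0$.

\section{Paper outline}

The game is based on a finite module $A$ over a ring $R$ generated by one element $T$. The referee picks $x,y\in A$, and the four players learn
\[
x,\qquad y,\qquad x+y,\qquad x+Ty.
\]
The squares of these four linear forms satisfy a linear relation over $R$. Given an alternating form $\omega$ on $A$, this relation yields four central extensions of $A$ whose commutators cancel on the tuples above. This cancellation produces the homomorphism $\chi$. Up to a constant factor, the bias of the resulting group game is at most the correlation of a quadratic phase in $(x,y)$ with a product of four functions, one for each player.

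Section \ref{sec:prelim} fixes the ring and the notation. Section \ref{sec:aids} proves the basic facts on group games and on projective representations. The two main steps follow, and Section \ref{sec:game} combines them.

\subsection{Finding a form that does not split}

Every alternating form on a finite abelian group can be written as $\gamma(a,b)-\gamma(b,a)$ with $\gamma$ bi-additive. We say that $\omega$ \emph{splits} if $\gamma$ can also be chosen to satisfy $\gamma(Ta,b)=\gamma(a,Tb)$. If $|A|$ is odd, then $\gamma=\omega/2$ works. In general, it is classical that the antisymmetrization map from $\Lambda^2_RA$ to $A\otimes_RA$ need not be injective (see \cite{Bourbaki}), which means that some forms do not split.

We need a robust version of this failure, over a ring with a single generator. In Section \ref{sec:nonsplit} we encode five alternating forms $\omega_1,\dots,\omega_5$ on $\F_4^n$ in one form $\omega$, using the five monomials of degree four in $2$ and $T^2+T+1$. A splitting of $\omega$ on a large submodule then gives a single matrix $M$ with $\omega_s(u,w)=\omega_s(Mu,w)+\omega_s(u,Mw)$ on a large subspace, for all $s$. For random forms in characteristic two there is no such matrix.

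\subsection{From correlation to splitting}

In Section \ref{sec:analytic} we show that a large correlation forces $\omega$ to split on a large submodule. One application of Cauchy--Schwarz shows that the derivatives of the third and fourth functions have many large Fourier coefficients at corresponding frequencies. These frequencies concentrate on a coset of a subgroup of $A\times\widehat A$. Each of the two players makes this subgroup nearly isotropic for a different alternating form, and the two isotropy conditions together produce $\gamma$.

This step follows Gowers' argument for four-term progressions \cite{Gowers}, and the symmetry argument of Green and Tao \cite{GT} and Samorodnitsky \cite{Sam}. Its phrasing in terms of Weyl operators comes from work on testing stabilizer states \cite{GNW,AD,BDH}.

\section{Preliminaries and definitions}\label{sec:prelim}

We write $e(t)=\exp(2\pi i t)$ for $t\in\RZ$, and $\widehat A=\mathrm{Hom}(A,\RZ)$ for a finite abelian group $A$. Averages over finite sets are uniform, and $L^2(A)$ has the inner product $\langle f,g\rangle=\E_u f(u)\overline{g(u)}$. A complex function is \emph{bounded} if its values have modulus at most $1$. All implied constants are absolute.

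The expression defining the bias is linear in each $f_v$. Hence the bias is unchanged if we allow $f_v$ to take values in $[-1,1]$ and take the absolute value of the average.

\subsubsection*{The ring}
Let $q=T^2+T+1$, and define
\[
R=\Z[T]/(2,q)^5 .
\]
Every integer polynomial can be written uniquely as $\sum_{j\ge0}(a_j+b_jT)q^j$. It lies in $(2,q)^r$ exactly when $2^{r-j}$ divides $a_j$ and $b_j$ for all $j<r$. This gives the following facts.

\begin{observation}\label{obs:ring}
The ring $R$ has $2^{30}$ elements, satisfies $32R=0$, and is generated as an abelian group by $1,T,\dots,T^9$. It is local, with maximal ideal $\mm=(2,q)$ and residue field $\F_4$. In particular $T$, $T-1$ and all odd integers are units. The ideal $\mm^4$ is annihilated by $\mm$, and is an $\F_4$-vector space with basis $\tau_s=2^{s-1}q^{5-s}$, for $1\le s\le5$.
\end{observation}

A bar denotes reduction modulo $\mm$, both in $R$ and in $R^n$. Every homomorphism from $(\F_4,+)$ to $\RZ$ has the form $t\mapsto\frac12\Tr(tb)$ for a unique $b\in\F_4$, where $\Tr:\F_4\to\F_2$ is the trace.

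\subsubsection*{Forms and splittings}
A \emph{form} on an abelian group $A$ is a bi-additive map $A\times A\to\RZ$. We say \emph{$\F_4$-form} for a bilinear map on an $\F_4$-vector space with values in $\F_4$. An $\F_4$-form is alternating if it vanishes on the diagonal.

\begin{definition}[Balanced forms, alternating forms, splitting]
Let $A$ be a finite $R$-module.
\begin{itemize}
\item A form $\gamma$ on $A$ is \emph{balanced} if $\gamma(\rho a,b)=\gamma(a,\rho b)$ for all $\rho\in R$ and $a,b\in A$.
\item A form $\omega$ on $A$ is \emph{$R$-alternating} if it is balanced and $\omega(\rho a,a)=0$ for all $\rho\in R$ and $a\in A$.
\item Such an $\omega$ \emph{splits} on a submodule $A_1$ if there is a balanced form $\gamma$ on $A_1$ with $\omega(a,b)=\gamma(a,b)-\gamma(b,a)$ for all $a,b\in A_1$.
\end{itemize}
\end{definition}

Since $T$ generates $R$, it suffices to check the first condition for $\rho=T$. The values of any form on an $R$-module are annihilated by $32$. Hence, for odd $j$, the form $j\omega$ splits on $A_1$ if and only if $\omega$ does.

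\subsubsection*{Additive combinatorics}
The \emph{energy} of a subset $S$ of an abelian group is the number of solutions of $p_1-p_2=p_3-p_4$ in $S$. The proof of Theorem \ref{thm:main} relies on the following two theorems.

\begin{thm}[Balog--Szemer\'edi--Gowers \cite{Gowers}, see also \cite{TV}]\label{thm:bsg}
Let $K\ge2$, and let $S$ be a finite nonempty subset of an abelian group with energy at least $|S|^3/K$. Then some $S'\subseteq S$ satisfies $|S'|\ge K^{-O(1)}|S|$ and $|S'+S'|\le K^{O(1)}|S'|$.
\end{thm}

\begin{thm}[Polynomial Freiman--Ruzsa in bounded torsion \cite{GGMT}]\label{thm:pfr}
Let $r\ge2$, and let $P$ be an abelian group with $rP=0$. If $S'\subseteq P$ is finite and nonempty and $|S'+S'|\le K|S'|$, then $S'$ is covered by at most $(2K)^{O(r^3)}$ cosets of a subgroup of size at most $|S'|$.
\end{thm}

\section{Technical aids}\label{sec:aids}

\subsection{Group games}

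The perfect strategy in the next lemma is a finite version of the group-theoretic strategies of \cite{WHKN,WH}.

\begin{lemma}[Properties of group games]\label{lem:group}
Every group game $\G=(H,\chi)$ satisfies $\bias(\G^{\oplus m})=\bias(\G)\ge1/|H|$ for all $m\ge1$, and has a perfect entangled strategy.
\end{lemma}

\begin{proof}
Taking each $f_v$ to be the indicator of the identity of $G_v$ gives $\bias(\G)\ge1/|H|$.

Fixing the last $m-1$ tuples turns a strategy for $\G^{\oplus m}$ into a strategy for $\G$, up to a sign. Averaging over these tuples gives $\bias(\G^{\oplus m})\le\bias(\G)$. Conversely, if $h^1,\dots,h^m$ are independent and uniform in $H$, then $h=h^1\cdots h^m$ is uniform in $H$, and $\chi(h)=\chi(h^1)\cdots\chi(h^m)$. Player $v$ can compute $h_v=h^1_v\cdots h^m_v$ and then follow an optimal strategy for $\G$. This gives the reverse inequality.

For the entangled strategy, let $L_v$ be the left regular representation of $G_v$, and let
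\[
\psi=|H|^{-1/2}\sum_{h\in H}\chi(h)\,|h_1\rangle\otimes\dots\otimes|h_k\rangle .
\]
For $h\in H$, both $\bigotimes_vL_v(h_v)$ and its inverse map $\psi$ to $\chi(h)\psi$. Give each player one additional qubit, and put
\[
\Psi=\psi\otimes\frac{|0\cdots0\rangle+|1\cdots1\rangle}{\sqrt2},\qquad
O_v(g)=L_v(g)\otimes|1\rangle\langle0|+L_v(g)^{-1}\otimes|0\rangle\langle1| .
\]
Each $O_v(g)$ is a self-adjoint unitary, and $\big(\bigotimes_vO_v(h_v)\big)\Psi=\chi(h)\Psi$ for all $h\in H$.
\end{proof}

\subsection{Projective representations}

Let $P$ be a finite abelian group, and let $\kappa$ be a form on $P$. A \emph{projective representation} with multiplier $\kappa$ is a family of unitaries $W(p)$, for $p\in P$, with $W(p)W(p')=e(\kappa(p,p'))W(p+p')$. Its \emph{commutator form} is $\sigma(p,p')=\kappa(p,p')-\kappa(p',p)$, so that $W(p)W(p')=e(\sigma(p,p'))W(p')W(p)$. For a subgroup $V$ of $P$, let
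\[
\rad_\sigma V=\{d\in V:\ \sigma(p,d)=0\text{ for all }p\in V\}.
\]

\begin{lemma}[Large matrix coefficients]\label{lem:proj}
Let $W$ be as above, let $\|f\|\le1$, and put $\mu(p)=|\langle W(p)f,f\rangle|$.
\begin{enumerate}
\item If $\mu\ge\delta>0$ on a set $S\subseteq P$, then $\sum_{p,p'\in S}\mu(p-p')\ge\delta^2|S|^2$.
\item Every subgroup $V$ of $P$ satisfies $\E_{p\in V}\mu(p)^2\le[V:\rad_\sigma V]^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose scalars $c_p$ of modulus one with $c_p\langle W(p)f,f\rangle=\mu(p)$. By Cauchy--Schwarz, $\delta|S|\le\|\sum_{p\in S}c_pW(p)f\|$. Square this and expand. Since $W(p')^*W(p)$ equals $W(p-p')$ times a scalar of modulus one, we obtain the first item.

For the second, let $Y=\E_{p\in V}W(p)\otimes W(p)^*$. Then $\E_{p\in V}\mu(p)^2=\langle Y(f\otimes f),f\otimes f\rangle\le\|Y\|$. From the definition of the multiplier,
\[
W(p)^*W(p+d)=e(-\kappa(p,d))W(d),\qquad W(p)W(p+d)^*=e(\kappa(d,p))W(d)^* .
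\]
It follows that
\[
Y^*Y=\E_{d\in V}\Big(\E_{p\in V}e(-\sigma(p,d))\Big)\,W(d)\otimes W(d)^* .
\]
The inner average is $1$ for $d\in\rad_\sigma V$ and $0$ otherwise. Hence $\|Y\|^2\le|\rad_\sigma V|/|V|$.
\end{proof}

\section{A form that does not split}\label{sec:nonsplit}

\subsection{Five alternating matrices}

For an alternating $\F_4$-form $\alpha$ on $\F_4^n$ and a matrix $M\in\F_4^{n\times n}$, define the alternating $\F_4$-form
\[
(D_M\alpha)(u,w)=\alpha(u,w)+\alpha(Mu,w)+\alpha(u,Mw).
\]

\begin{lemma}\label{lem:matrices}
For every $n\ge20$ there are alternating $\F_4$-forms $\omega_1,\dots,\omega_5$ on $\F_4^n$ with the following property. For every $M\in\F_4^{n\times n}$, at least one of the forms $D_M\omega_s$ has rank greater than $n/100$.
\end{lemma}

\begin{proof}
Fix $M$. We first show that the linear map $D_M$ has rank at least $n^2/4-n/2$. It is the transpose of the map $u\wedge w\mapsto u\wedge w+Mu\wedge w+u\wedge Mw$ on the exterior square. Extend scalars to the algebraic closure, and take a basis $e_1,\dots,e_n$ in which $M$ is upper triangular, with diagonal entries $m_1,\dots,m_n$. Order the vectors $e_i\wedge e_j$, for $i<j$, by the value of $i+j$. The map is then triangular, with diagonal entries $1+m_i+m_j$.

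The pairs with $m_i+m_j=1$ form a triangle-free graph, since adding the three equations of a triangle gives $0=1$ in characteristic two. By Mantel's theorem there are at most $n^2/4$ such pairs. So at least $\binom n2-n^2/4=n^2/4-n/2$ diagonal entries are nonzero, which proves the bound on the rank.

Now choose $\omega_1,\dots,\omega_5$ independently and uniformly. Each $D_M\omega_s$ is uniform in the image of $D_M$. An $n\times n$ matrix of rank at most $r$ is a product of an $n\times r$ and an $r\times n$ matrix, so at most $4^{n^2/50}$ matrices have rank at most $n/100$. By a union bound over $M$, the property fails with probability at most
\[
4^{n^2}\left(4^{\,n^2/50-n^2/4+n/2}\right)^5=4^{-3n^2/20+5n/2}<1 .\qedhere
\]
\end{proof}

\subsection{Encoding the matrices in a module}

\begin{lemma}[Robust failure of splitting]\label{lem:nonsplit}
For every $n\ge20$ there are an $R$-module $A$ with $|A|\le2^{30n}$ and an $R$-alternating form $\omega$ on $A$, such that $\omega$ splits on no submodule of index at most $2^{n/100}$.
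\end{lemma}

\begin{proof}
Take $\omega_1,\dots,\omega_5$ from Lemma \ref{lem:matrices}, and write $\omega_s^{ij}$ for their matrix entries. By Observation \ref{obs:ring}, for each $i<j$ the rule
\[
\lambda_{ij}(\rho\tau_s)=\tfrac12\Tr(\bar\rho\,\omega_s^{ij})\qquad(\rho\in R,\ 1\le s\le5)
\]
defines a homomorphism $\mm^4\to\RZ$. Extend it arbitrarily to a homomorphism $\lambda_{ij}:(R,+)\to\RZ$. For $x,y\in R^n$ let
\[
\omega(x,y)=\sum_{i<j}\lambda_{ij}(x_iy_j-x_jy_i).
\]
This form is $R$-alternating, and it satisfies
\begin{equation}\label{eq:socle}
\omega(\rho\tau_sx,y)=\tfrac12\Tr\big(\bar\rho\,\omega_s(\bar x,\bar y)\big).
\end{equation}
The set $N=\{x:\omega(x,y)=0\text{ for all }y\in R^n\}$ is a submodule. We take $A=R^n/N$, with the induced form, which we also call $\omega$.

Suppose that $\omega$ splits on a submodule $A_1$ of index at most $2^{n/100}$. Let $F\subseteq R^n$ be the preimage of $A_1$. Pulling back the splitting gives a balanced form $\gamma$ on $F$ with $\gamma(x,y)-\gamma(y,x)=\omega(x,y)$, and with $\gamma(x,y)=0$ whenever $x\in N$. Let $U\subseteq\F_4^n$ be the reduction of $F$ modulo $\mm$. It is a subspace of index at most $2^{n/100}$, and so of codimension at most $n/200$.

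\medskip\noindent\emph{Reducing $\gamma$ to five $\F_4$-forms.}
For $x,y\in F$, the homomorphism $\rho\mapsto\gamma(\rho\tau_sx,y)$ vanishes on $\mm$. Hence there is a unique $\gamma_s(x,y)\in\F_4$ with
\begin{equation}\label{eq:gammas}
\gamma(\rho\tau_sx,y)=\tfrac12\Tr\big(\bar\rho\,\gamma_s(x,y)\big)\qquad\text{for all }\rho\in R .
\end{equation}
The map $\gamma_s$ is $R$-bilinear, because $\gamma$ is balanced. It vanishes if $\bar x=0$, since then $\tau_sx=0$. It also vanishes if $\bar y=0$, since $\gamma(\rho\tau_sx,y)=\gamma(x,\rho\tau_sy)$. We may therefore view $\gamma_s$ as an $\F_4$-form on $U$. Moreover,
\[
\gamma(\rho\tau_sx,y)-\gamma(\rho\tau_sy,x)=\gamma(\rho\tau_sx,y)-\gamma(y,\rho\tau_sx)=\omega(\rho\tau_sx,y).
\]
By \eqref{eq:socle} and \eqref{eq:gammas}, this says that
\begin{equation}\label{eq:sym}
\gamma_s(u,w)+\gamma_s(w,u)=\omega_s(u,w)\qquad\text{for all }u,w\in U .
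\end{equation}

\medskip\noindent\emph{One matrix represents all five forms.}
Define a linear map $\Theta:U^5\to(\F_4^n)^*$ by $\Theta(u_1,\dots,u_5)=\sum_s\omega_s(u_s,\cdot)$. Let $(u_1,\dots,u_5)\in\ker\Theta$, and choose $x_s\in F$ with $\bar x_s=u_s$. By \eqref{eq:socle}, the element $x=\sum_s\tau_sx_s$ lies in $N$. Thus $\gamma(\rho x,y)=0$ for all $\rho\in R$ and $y\in F$. By \eqref{eq:gammas}, it follows that $\sum_s\gamma_s(u_s,w)=0$ for all $w\in U$.

So for each $w\in U$, the functional $(u_1,\dots,u_5)\mapsto\sum_s\gamma_s(u_s,w)$ factors through $\Theta$. Every functional on a subspace of $(\F_4^n)^*$ is evaluation at a vector. Hence there is a vector $w'\in\F_4^n$ with $\gamma_s(u,w)=\omega_s(u,w')$ for all $s$ and all $u\in U$. Choose such a $w'$ for each $w$ in a basis of $U$, and extend linearly to a matrix $M\in\F_4^{n\times n}$. Then
\[
\gamma_s(u,w)=\omega_s(u,Mw)\qquad\text{for all }s\text{ and all }u,w\in U .
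\]

Alternating $\F_4$-forms are symmetric, so \eqref{eq:sym} now says that every $D_M\omega_s$ vanishes on $U\times U$. The rank of each is then at most twice the codimension of $U$, and so at most $n/100$. This contradicts Lemma \ref{lem:matrices}.
\end{proof}

\section{From correlation to splitting}\label{sec:analytic}

Throughout this section, $A$ is any finite $R$-module and $\omega$ is any $R$-alternating form on it.

\subsection{Quadratic systems}

For $z=(x,y)\in A^2$ let
\[
\pi_1z=x,\qquad\pi_2z=y,\qquad\pi_3z=x+y,\qquad\pi_4z=x+Ty,
\]
and put $(\rho_1,\rho_2,\rho_3,\rho_4)=(T-1,\ T-T^2,\ -T,\ 1)$. These coefficients satisfy
\[
\rho_1+\rho_3+\rho_4=0,\qquad\rho_3+T\rho_4=0,\qquad\rho_2+\rho_3+T^2\rho_4=0 .
\]
Since $\omega$ is balanced, expanding each term gives
\begin{equation}\label{eq:relation}
\sum_{v=1}^4\omega(\rho_v\pi_vz,\pi_vz')=0\qquad\text{for all }z,z'\in A^2 .
\end{equation}

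\begin{definition}[Quadratic system]
A \emph{quadratic system} for $\omega$ consists of forms $\beta_1,\dots,\beta_4$ on $A$, not necessarily balanced, and a function $Q:A^2\to\RZ$, such that
\begin{align}
\beta_v(a,b)-\beta_v(b,a)&=\omega(\rho_va,b),\label{eq:beta}\\
Q(z+z')-Q(z)-Q(z')&=\sum_{v=1}^4\beta_v(\pi_vz,\pi_vz').\label{eq:Q}
\end{align}
\end{definition}

Multiplying a quadratic system for $\omega$ by an integer $j$ gives a quadratic system for $j\omega$.

\begin{lemma}\label{lem:system}
There is a quadratic system for $\omega$ with all values in $Z=\frac1{64}\Z/\Z$.
\end{lemma}

\begin{proof}
Write $A$ as a direct sum of cyclic groups with generators $a_1,a_2,\dots$. Let $\beta_v(a_i,a_j)=\omega(\rho_va_i,a_j)$ for $i<j$, and $\beta_v(a_i,a_j)=0$ otherwise. This value is annihilated by the orders of $a_i$ and $a_j$, so $\beta_v$ extends to a form. It satisfies \eqref{eq:beta} because $\omega$ is $R$-alternating.

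Let $B(z,z')$ be the right-hand side of \eqref{eq:Q}. By \eqref{eq:relation} and \eqref{eq:beta}, $B$ is a symmetric form on $A^2$. Write $A^2$ as a direct sum of nontrivial cyclic groups with generators $z_i$ of orders $d_i$. All $d_i$ are even. Since $32B=0$, we can choose $b_i\in Z$ with $2b_i=B(z_i,z_i)$. Put
\[
Q\Big(\sum_ik_iz_i\Big)=\sum_ik_i^2b_i+\sum_{i<j}k_ik_jB(z_i,z_j).
\]
Replacing $k_i$ by $k_i+d_i$ changes the first sum by $(k_i+d_i/2)\,d_iB(z_i,z_i)=0$, and does not change the second. So $Q$ is well defined, and the symmetry of $B$ gives \eqref{eq:Q}.
\end{proof}

\subsection{The main lemma}

\begin{lemma}[Correlation implies splitting]\label{lem:analytic}
There is an absolute constant $C$ for which the following holds. Let $(\beta_1,\dots,\beta_4,Q)$ be a quadratic system for $\omega$, and let $0<\epsilon\le1$. Suppose that bounded functions $f_1,\dots,f_4:A\to\mathbb{C}$ satisfy
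\[
\Big|\E_{x,y\in A}e(Q(x,y))\,f_1(x)f_2(y)f_3(x+y)f_4(x+Ty)\Big|\ge\epsilon .
\]
Then $\omega$ splits on a submodule of index at most $(2/\epsilon)^C$.
\end{lemma}

\begin{proof}
Let $P=A\times\widehat A$, so that $32P=0$. For $(a,\xi)\in P$ define unitaries on $L^2(A)$ by
\begin{align*}
(W(a,\xi)f)(u)&=e\big(\beta_3(u,a)+\xi(u)\big)f(u+a),\\
(W'(a,\xi)f)(u)&=e\big(\beta_4(u,Ta)-\xi(u)\big)f(u+Ta).
\end{align*}
These are projective representations of $P$. At the pair $((a,\xi),(b,\eta))$, their multipliers are $\beta_3(a,b)+\eta(a)$ and $\beta_4(Ta,Tb)-\eta(Ta)$ respectively. By \eqref{eq:beta}, their commutator forms are
\begin{align}
\sigma((a,\xi),(b,\eta))&=-\omega(Ta,b)+\eta(a)-\xi(b),\label{eq:sigma}\\
\sigma'((a,\xi),(b,\eta))&=\omega(Ta,Tb)-\eta(Ta)+\xi(Tb).\label{eq:sigmaprime}
\end{align}
Put $\mu(p)=|\langle W(p)f_3,f_3\rangle|$ and $\mu'(p)=|\langle W'(p)f_4,f_4\rangle|$, and let $\delta=\epsilon^2/2\le1/2$.

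\medskip\noindent\emph{Step 1: both $\mu$ and $\mu'$ are large on a large set.}
For $a\in A$ define the bounded functions
\[
g_a(u)=e(\beta_3(u,a))f_3(u+a)\overline{f_3(u)},\qquad
g'_a(u)=e(\beta_4(u,Ta))f_4(u+Ta)\overline{f_4(u)} .
\]
Then $\mu(a,\xi)=|\E_ug_a(u)e(\xi(u))|$ and $\mu'(a,\xi)=|\E_ug'_a(u)e(-\xi(u))|$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_\xi\mu(a,\xi)^2\le1\quad\text{and}\quad\sum_\xi\mu'(a,\xi)^2\le1\qquad\text{for every }a\in A .
\end{equation}
By \eqref{eq:Q},
\[
Q(x,y+a)-Q(x,y)=Q(0,a)+\beta_2(y,a)+\beta_3(x+y,a)+\beta_4(x+Ty,Ta).
\]
Apply Cauchy--Schwarz in $x$ to the hypothesis, which removes $f_1$, and write the two copies of $y$ as $y+a$ and $y$. The factors involving $f_2$, $Q(0,a)$ and $\beta_2$ do not depend on $x$. Hence
\[
\epsilon^2\le\E_{a,y}\Big|\E_xg_a(x+y)g'_a(x+Ty)\Big| .
\]
Substitute $u=x+y$ and $w=(T-1)y$. The element $w$ is uniform because $T-1$ is a unit. Cauchy--Schwarz, followed by Parseval's identity in $w$, gives
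\[
4\delta^2=\epsilon^4\le\E_{a,w}\Big|\E_ug_a(u)g'_a(u+w)\Big|^2=\frac1{|A|}\sum_{p\in P}\mu(p)^2\mu'(p)^2 .
\]
Let $S=\{p\in P:\mu(p)\ge\delta\text{ and }\mu'(p)\ge\delta\}$. By \eqref{eq:parseval}, the points outside $S$ contribute at most $2\delta^2|A|$ to the last sum. Each point of $S$ contributes at most $1$. Therefore
\begin{equation}\label{eq:sizeS}
|S|\ge2\delta^2|A| .
\end{equation}
Also by \eqref{eq:parseval}, at most $\delta^{-2}$ points of $S$ share any given first coordinate.

\medskip\noindent\emph{Step 2: passing to a subgroup.}
Let $r(d)$ count the pairs $(p,p')\in S^2$ with $p-p'=d$. By the first item of Lemma \ref{lem:proj} and by \eqref{eq:parseval},
\[
\delta^2|S|^2\le\sum_{d\in P}r(d)\mu(d)\le\Big(\sum_{d\in P}r(d)^2\Big)^{1/2}|A|^{1/2}.
\]
Together with \eqref{eq:sizeS}, this shows that $S$ has energy at least $\delta^6|S|^3$. By Theorems \ref{thm:bsg} and \ref{thm:pfr}, there are a subgroup $V\le P$ with $|V|\le|S|$, and a set $S_1\subseteq S$ contained in one coset of $V$, such that $|S_1|\ge\delta^{O(1)}|S|$. The points of $S_1$ have at least $\delta^2|S_1|$ different first coordinates. So the projection of $V$ to $A$ has size at least $\delta^{O(1)}|A|$.

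\medskip\noindent\emph{Step 3: making both commutator forms vanish.}
All differences of points of $S_1$ lie in $V$. Applying the first item of Lemma \ref{lem:proj} to $S_1$ gives $\delta^2|S_1|^2\le|S_1|\sum_{d\in V}\mu(d)$. Hence
\[
\Big(\E_{d\in V}\mu(d)^2\Big)^{1/2}\ge\E_{d\in V}\mu(d)\ge\frac{\delta^2|S_1|}{|V|}\ge\delta^{O(1)} .
\]
By the second item of that lemma, $\rad_\sigma V$ has index at most $\delta^{-O(1)}$ in $V$. The same argument applies to $\mu'$ and $\sigma'$. Thus $V_0=\rad_\sigma V\cap\rad_{\sigma'}V$ has index at most $\delta^{-O(1)}$ in $V$, and both $\sigma$ and $\sigma'$ vanish on $V_0\times V_0$.

Let $A_0$ be the projection of $V_0$ to $A$. It is a subgroup of index at most $\delta^{-O(1)}$. Put
\[
A_1=\{a\in A:\ T^ia\in A_0\text{ for }0\le i\le9\}.
\]
By Observation \ref{obs:ring}, $A_1=\{a:Ra\subseteq A_0\}$, so $A_1$ is a submodule contained in $A_0$. Its index is at most $[A:A_0]^{10}\le\delta^{-O(1)}\le(2/\epsilon)^{C}$, for a suitable absolute constant $C$.

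\medskip\noindent\emph{Step 4: constructing the splitting.}
For $a,b\in A_1$, choose $\eta$ with $(b,\eta)\in V_0$ and let $\gamma(a,b)=\eta(a)$. This does not depend on the choice of $\eta$. Indeed, two choices differ by some $\zeta$ with $(0,\zeta)\in V_0$, and the vanishing of \eqref{eq:sigma} on $V_0\times V_0$ shows that $\zeta$ vanishes on $A_0$. As $V_0$ is a subgroup, $\gamma$ is a form on $A_1$. The vanishing of \eqref{eq:sigma} and \eqref{eq:sigmaprime} says that for all $a,b\in A_1$,
\begin{align}
\gamma(a,b)-\gamma(b,a)&=\omega(Ta,b),\label{eq:first}\\
\gamma(Ta,b)-\gamma(Tb,a)&=\omega(Ta,Tb).\label{eq:second}
\end{align}
Replacing $b$ by $Tb$ in \eqref{eq:first} gives $\gamma(a,Tb)-\gamma(Tb,a)=\omega(Ta,Tb)$. Comparing this with \eqref{eq:second}, we get $\gamma(Ta,b)=\gamma(a,Tb)$. So $\gamma$ is balanced.

Finally, $T$ is a unit, and the form $\gamma_1(a,b)=\gamma(T^{-1}a,b)$ on $A_1$ is also balanced. By \eqref{eq:first},
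\[
\gamma_1(a,b)-\gamma_1(b,a)=\gamma(T^{-1}a,b)-\gamma(b,T^{-1}a)=\omega(a,b).
\]
Hence $\omega$ splits on $A_1$.
\end{proof}

\section{The four-player game}\label{sec:game}

\subsection{Proof of Theorem \ref{thm:main}}

Take $A$ and $\omega$ from Lemma \ref{lem:nonsplit}, and a $Z$-valued quadratic system $(\beta_1,\dots,\beta_4,Q)$ from Lemma \ref{lem:system}. Let $G_v$ be the set $Z\times A$ with the multiplication
\[
(t,a)(t',a')=\big(t+t'+\beta_v(a,a'),\ a+a'\big).
\]
This is a group, because $\beta_v$ is bi-additive. Its order is $64|A|\le2^{30n+6}$.

The tuples $h=\big((t_v,\pi_vz)\big)_{v=1}^4$, with $t_1,\dots,t_4\in Z$ and $z\in A^2$, form a subgroup $\widetilde H$ of $G_1\times\dots\times G_4$. Each such tuple determines $z$, so we may define
\[
\theta(h)=t_1+t_2+t_3+t_4-Q(z)\in Z .
\]
By \eqref{eq:Q}, the map $\theta:\widetilde H\to Z$ is a homomorphism, and it is clearly onto. Let
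\[
H=\theta^{-1}\big(\{0,\tfrac12\}\big),\qquad\chi(h)=e(\theta(h))\in\{\pm1\}\quad\text{for }h\in H .
\]
We take $\G_n$ to be the group game $(H,\chi)$.

Let $f_v:G_v\to\{\pm1\}$ be an optimal strategy, and let $J$ be the set of the $32$ odd residues modulo $64$. The sum $\sum_{j\in J}e(-j\theta(h))$ equals $32\chi(h)$ for $h\in H$, and vanishes on the rest of $\widetilde H$. Since $[\widetilde H:H]=32$,
\[
\bias(\G_n)=\sum_{j\in J}\ \E_{h\in\widetilde H}e(-j\theta(h))\prod_{v=1}^4f_v(h_v)
=\sum_{j\in J}\ \E_{z\in A^2}e(jQ(z))\prod_{v=1}^4f_{v,j}(\pi_vz),
\]
where $f_{v,j}(a)=\E_{t\in Z}e(-jt)f_v(t,a)$ is a bounded function on $A$.

Let $\epsilon=\bias(\G_n)/32$, which is positive by Lemma \ref{lem:group}. For some $j\in J$, the corresponding term has modulus at least $\epsilon$. Apply Lemma \ref{lem:analytic} to the quadratic system $(j\beta_1,\dots,j\beta_4,jQ)$ for $j\omega$. It shows that $j\omega$ splits on a submodule of index at most $(2/\epsilon)^C$. As $j$ is odd, $\omega$ splits on the same submodule. Lemma \ref{lem:nonsplit} now gives $(2/\epsilon)^C>2^{n/100}$, that is,
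\[
\bias(\G_n)<64\cdot2^{-n/(100C)} .
\]
This proves the theorem with $c=1/(100C)$.\qed

\subsection{Deducing the other results}

\begin{proof}[Proof of Theorem \ref{thm:xor} and Corollary \ref{cor:bell}]
For $k\ge4$, add to $\G_n$ another $k-4$ players whose groups are trivial. The result is a $k$-player group game with the same bias, and this bias tends to $0$ as $n\to\infty$. By Lemma \ref{lem:group}, the bias is positive and unchanged under XOR, and the game has a perfect entangled strategy. The case $k\le3$ of the corollary is Theorem \ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cc}]
Take $H$ and $\chi$ as in $\G_n$. Player $v$ holds $h_v\in G_v$, the promise is $h\in H$, and the required output is $\chi(h)$. The inputs have $O(n)$ bits, which gives the upper bound.

A deterministic protocol with $\ell$ bits partitions $G_1\times\dots\times G_4$ into at most $2^\ell$ product sets, on each of which its output is constant. The indicator of a product set is a product of $\{0,1\}$-valued functions of the four inputs. So under the uniform distribution on $H$, the output has correlation at most $2^\ell\,\bias(\G_n)$ with $\chi$. Averaging over the coins gives the same bound for randomized protocols. Error at most $1/3$ requires correlation at least $1/3$, and hence $\ell\ge cn-O(1)$.

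The XOR of $m$ instances reduces to one instance without communication, by multiplying the inputs as in Lemma \ref{lem:group}. One instance reduces to the XOR of $m$ instances by setting the others to the identity. Finally, entangled players can follow the perfect strategy and write their four answers, whose product is $\chi(h)$.
\end{proof}

\end{document}
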